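\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathfrak H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tp}[1]{{}^{t}\!#1}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Logarithmic forms and the singularities of $A_g^P$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Throughout, $A_g$ is the coarse moduli space of principally polarized
abelian varieties of dimension $g$ in characteristic zero, and $A_g^P$ is
the toroidal compactification given by the perfect cone decomposition.

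We give a short proof that $A_g^P$ is canonical for $g=5$ and terminal for
$g\ge6$. This theorem grew out of Tai's work \cite{T}. It was stated in
\cite{SB}, and a gap found by Hulek and Sankaran was closed by Armstrong and
Shepherd-Barron \cite{AS}. They apply the Reid--Shepherd-Barron--Tai (RST)
criterion on an equivariant resolution. This takes Tai's reduction to
elements of order dividing $12$, a computer check, a further analysis of
involutions at the boundary, and a theorem of Snurnikov over the
$0$-dimensional cusp. None of these steps is needed here. We let the
stabilizers act on logarithmic $1$-forms, which make up a vector bundle even
on the singular charts. One inequality, Proposition \ref{age}, then covers
the interior and all the cusps together, and it is proved by hand without
bounding the order of any element.

Several ingredients are borrowed. The description of logarithmic forms as the
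symmetric square of the Hodge bundle is standard \cite{FC}. Proposition
\ref{vanishing} adapts the usual proof of the RST criterion \cite{R,T}, and
Proposition \ref{toric} is the theorem of Barnes and Cohn \cite{BC}, used as
in \cite{SB}. Boundary stabilizers are compared with interior ones in
\cite{T,AS} and, for other domains and suitably chosen fans, by Horinaga and
Maeda \cite{HM}. Lemma \ref{mean} is the classical device of applying the
inequality of the means to a norm, and we claim no priority for it. In
particular, it may overlap with the elementary bound on Reid--Tai sums that
Wang \cite{W} uses, along with Minkowski's theorem, to estimate discrepancies
when $g=6$.

\section{The proof}

We first recall how discrepancies behave under finite quotients. Let $Y$ be a
connected normal complex space of dimension $N$, and $\sigma$ a generator of
$\sO(mK_Y)$ for some $m\ge1$. A prime divisor $F$ on a normal modification
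$\tY\to Y$ has log discrepancy
$$\ld_Y(F)=1+\ord_F(\sigma)/m.$$
This is $1$ if $F$ is a divisor on $Y$ itself. By definition, $Y$ is
canonical (resp., terminal) if $\ld_Y(F)\ge1$ (resp., $>1$) for all
exceptional $F$.

Let a finite group $G$ act effectively on $Y$, and compatibly on $\tY$.
Replacing $\sigma$ by the product of its translates, we take it to be
invariant. The elements that fix $F$ pointwise form a cyclic group, of order
$n=n(F)$ say. At a general point of $F$ there are coordinates
$t,y_2,\dots,y_N$ with $F=\{t=0\}$, and a generator $s=s(F)$ of this group,
such that
\begin{equation}\label{inertia}
s^*t=e^{2\pi i/n}t,\qquad s^*y_j=y_j.
\end{equation}
Then $t^n,y_2,\dots,y_N$ are coordinates on $\tY/G$, so the image $E$ of $F$
satisfies $m+\ord_F\sigma=n(m+\ord_E\sigma)$. If $G$ acts freely in
codimension one on $Y$, then $\sigma$ generates $\sO(mK_{Y/G})$, and
therefore
\begin{equation}\label{hurwitz}
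\ld_{Y/G}(E)=\ld_Y(F)/n.
\end{equation}

\begin{theorem}\label{main}
In characteristic zero, $A_5^P$ has canonical singularities and $A_g^P$ has
terminal singularities for every $g\ge6$.
\end{theorem}

\begin{proof}
Assume that $g\ge5$. Since $A_g^P$ is defined over $\Q$ and both properties
are insensitive to field extension, we may work over $\C$, and locally in the
analytic topology.

Here are the standard charts. For $h,r\ge0$ with $g=h+r$, write a point of
the Siegel space $\HH_g$ as
$$\tau=(\tau_{jk})=\begin{pmatrix}\tau'&z\\ \tp z&\tau''\end{pmatrix},
\qquad (\tau',z)\in V=\HH_h\times\C^{hr}.$$
Let $B$ be the lattice of integral symmetric $r\times r$ matrices $\beta$,
embedded in $Sp_{2g}(\Z)$ as the translations $\tau''\mapsto\tau''+\beta$.
The functions $q_{jk}=\exp(2\pi i\tau_{jk})$, for $h<j\le k\le g$, are
coordinates on the torus $\T=B\otimes\C^*$, and $\HH_g/B$ is open in
$V\times\T$. Let $\T\hookrightarrow X$ be the torus embedding given by the
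perfect cones, and $\sX$ the interior of the closure of $\HH_g/B$ in
$V\times X$. The normalizer $\Gamma$ of $B$ in $Sp_{2g}(\Z)$ consists of the
elements
$$\gamma=\begin{pmatrix}
a&0&b&*\\ {*}&u&*&*\\ c&0&d&*\\ 0&0&0&\tp u^{-1}
\end{pmatrix},\qquad
\gamma'=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in Sp_{2h}(\Z),\quad
u\in GL_r(\Z),$$
and $\gamma$ acts on $\tau'$ through $\gamma'$.

We use the following part of the construction of toroidal compactifications
(\cite[Chapter III]{AMRT}, \cite{N}). The action of $\Gamma/{\pm B}$ on
$\HH_g/B$ extends to $\sX$ with finite stabilizers, and each point of $A_g^P$
has a neighbourhood isomorphic to $Y/G$. Here, for some $r$ and some
$P\in\sX$, the group $G$ is the stabilizer of $P$ and $Y$ is an arbitrarily
small connected $G$-invariant neighbourhood of $P$. Interior points are the
case $r=0$. The space $Y$ is terminal, and in particular $K_Y$ is
$\Q$-Cartier, by Proposition \ref{toric} below, whose proof is independent of
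the rest.

Put $N=g(g+1)/2$, and let $\Omega$ be the free $\sO_Y$-module spanned by the
$N$ meromorphic forms $d\tau_{jk}$, $j\le k$. Each of them is either the
differential of a coordinate on $V$ or equal to $dq_{jk}/2\pi iq_{jk}$. Their
wedge product has simple poles along the boundary divisors and vanishes along
no divisor of $Y$. The usual transformation law on $\HH_g$ reads
\begin{equation}\label{law}
\gamma^*d\tau=\tp J^{-1}\,d\tau\,J^{-1},\qquad
J=\begin{pmatrix}c\tau'+d&cz+*\\ 0&\tp u^{-1}\end{pmatrix}.
\end{equation}
As $J$ is holomorphic and invertible on $V$, the group $G$ acts on $\Omega$
and on its fibre $\Omega(P)$ at $P$. For $s\in G$ set
$$\lambda(s)=\sum_\xi\arg(\xi)/2\pi,\qquad 0\le\arg(\xi)<2\pi,$$
where $\xi$ runs over the $N$ eigenvalues of $s^*$ on $\Omega(P)$.

Call a list $(\zeta_1,\dots,\zeta_p)$ of roots of unity \emph{integral} if
$\prod_j(T-\zeta_j)(T-\bar\zeta_j)$ lies in $\Z[T]$. Equivalently, the
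multiset $\{\zeta_1,\bar\zeta_1,\dots,\zeta_p,\bar\zeta_p\}$ is Galois
invariant. So a list stays integral if we square all its terms, or negate all
of them, or delete those equal to $\pm1$.

\begin{lemma}\label{eigen}
If $s\in G-\{1\}$, then the eigenvalues of $s^*$ on $\Omega(P)$ are the
products $\zeta_j\zeta_k$, $j\le k$, for an integral list
$(\zeta_1,\dots,\zeta_g)\ne\pm(1,\dots,1)$. In particular, $G$ acts
effectively on $Y$.
\end{lemma}

\begin{proof}
Lift $s$ to $\gamma\in\Gamma$ and let the $\zeta_j$ be the eigenvalues of
$J(P)^{-1}$. By (\ref{law}), the eigenvalues of $s^*$ are the
$\zeta_j\zeta_k$. Some power $\gamma^l$, with $l\ge1$, is the translation by
an element $\beta\in B$, so the eigenvalues of $\gamma$ are roots of unity.
They are those of $u$, $\tp u^{-1}$ and $\gamma'$. Since $\gamma'$ fixes the
coordinate $\tau'$ of $P$, we have
$$\gamma'\begin{pmatrix}\tau'&\bar\tau'\\1&1\end{pmatrix}
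=\begin{pmatrix}\tau'&\bar\tau'\\1&1\end{pmatrix}
\begin{pmatrix}c\tau'+d&0\\0&c\bar\tau'+d\end{pmatrix},$$
and the first factor on the right is invertible. So the eigenvalues of the
integer matrix $\gamma$ are
$\zeta_1,\bar\zeta_1,\dots,\zeta_g,\bar\zeta_g$, and the list is integral.

If the list is $\pm(1,\dots,1)$ then, after a change of sign, $\gamma$ is
unipotent. A unipotent matrix has only one unipotent $l$th root, so $\gamma$
is the translation by $\beta/l$. Being integral, it lies in $B$, and $s=1$.
\end{proof}

For $\zeta=e^{2\pi ix}$, let $\|\zeta\|\in[0,1/2]$ be the distance from $x$
to $\Z$. Then
$$\|\zeta\|\le\arg(\zeta)/2\pi,\qquad \|\zeta^{-1}\|=\|\zeta\|,\qquad
\|\zeta\xi\|\le\|\zeta\|+\|\xi\|.$$

\begin{lemma}\label{mean}
If $(\zeta_1,\dots,\zeta_p)$ is integral and no $\zeta_j$ equals $1$, then
$\sum_j\|\zeta_j\|\ge p/6$.
\end{lemma}

\begin{proof}
Let $\mu\in[0,1/2]$ be the mean of the $\|\zeta_j\|$. Putting $T=1$ shows
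that $\prod_j|1-\zeta_j|^2$ is a positive integer. The inequality of the
arithmetic and geometric means and the concavity of the sine now give
$$1\le\prod_j|1-\zeta_j|^{1/p}\le\frac1p\sum_j2\sin(\pi\|\zeta_j\|)
\le2\sin(\pi\mu).$$
Hence $\mu\ge1/6$.
\end{proof}

\begin{proposition}\label{age}
$\lambda(s)\ge(g+1)/6$ for every $s\in G-\{1\}$.
\end{proposition}

\begin{proof}
With the list given by Lemma \ref{eigen}, we have
$\lambda(s)\ge S=\sum_{j\le k}\|\zeta_j\zeta_k\|$. If every $\zeta_j$ is
real, then both signs occur, so at least $g-1$ of the products equal $-1$ and
$S\ge(g-1)/2\ge(g+1)/6$.

Otherwise, let $\zeta_1,\dots,\zeta_p$ be the terms that are not real. Lemma
\ref{mean} applies to the list $(\zeta_j^2)_{j\le p}$. It also applies to
$(\zeta_j\zeta_k)_{j\le p}$ for each $k>p$, because $\zeta_k=\pm1$. These
$g+1-p$ lists account for distinct summands of $S$, so
$$S\ge p(g+1-p)/6.$$
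If $1<p<g$, this is at least $2(g-1)/6\ge(g+1)/6$. If $p=1$ or $p=g$, it is
$g/6$, and we need a further $1/6$.

If $p=1$, then $\zeta_1+\bar\zeta_1\in\{0,\pm1\}$, so $\zeta_1^2$ has order
$2$ or $3$. Thus $\|\zeta_1^2\|\ge1/3$, of which we counted only $1/6$.

If $p=g$, then we counted only the squares, and one of them, say $\zeta_1^2$,
has $\|\zeta_1^2\|\ge1/6$. Since
$\zeta_1^2=(\zeta_1\zeta_2)(\zeta_1\zeta_3)(\zeta_2\zeta_3)^{-1}$, the three
uncounted summands $\|\zeta_1\zeta_2\|$, $\|\zeta_1\zeta_3\|$ and
$\|\zeta_2\zeta_3\|$ add up to at least $1/6$.
\end{proof}

Next we turn this into a bound on discrepancies. For each $s\in G$, an
eigenbasis of $\Omega(P)$ lifts, by averaging, to sections of $\Omega$ that
are eigenvectors of $s^*$. Shrink $Y$ so that, for every $s$, these sections
form a basis of $\Omega$, and so that $\sO(mK_Y)$ has a $G$-invariant
generator $\sigma$ for some $m\ge1$.

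\begin{proposition}\label{vanishing}
Let $F$ be a prime divisor on a normal $G$-equivariant modification of $Y$,
and put $n=n(F)$, $s=s(F)$. Then $\ld_Y(F)\ge n\lambda(s)$.
\end{proposition}

\begin{proof}
Let $\theta_1,\dots,\theta_N$ be the basis of $\Omega$ chosen for $s$, and
write $s^*\theta_k=e^{2\pi iw_k/n}\theta_k$ with integers $0\le w_k<n$. Then
$\sum w_k=n\lambda(s)$. Take the coordinates (\ref{inertia}) at a general
point of $F$. There each $q_{jk}$ is a unit times a power of $t$, so
$$\theta_k=\phi_{k1}\frac{dt}t+\sum_{j\ge2}\phi_{kj}\,dy_j$$
with all $\phi_{kj}$ holomorphic. The forms $dt/t$ and $dy_j$ are
$s$-invariant. Hence $s^*\phi_{kj}=e^{2\pi iw_k/n}\phi_{kj}$, which forces
$t^{w_k}$ to divide $\phi_{kj}$ for all $j$. It follows that
$\theta=\theta_1\wedge\dots\wedge\theta_N$ satisfies
$\ord_F\theta\ge n\lambda(s)-1$.

Since $\theta$ vanishes along no divisor of the normal space $Y$, the
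function $\sigma/\theta^m$ is holomorphic on $Y$. So
$\ld_Y(F)\ge1+\ord_F\theta\ge n\lambda(s)$.
\end{proof}

Together, the two propositions show that
\begin{equation}\label{key}
\ld_Y(F)/n(F)\ge(g+1)/6\qquad\text{whenever }n(F)>1.
\end{equation}
A divisor on $Y$ itself has $\ld_Y(F)=1$, so (\ref{key}) forces $n(F)=1$.
Thus $G$ acts freely in codimension one, $K_{Y/G}$ is $\Q$-Cartier and
(\ref{hurwitz}) holds.

Now let $E$ be an exceptional prime divisor on a normal modification
$Z\to Y/G$. Let $\tY$ be the normalization of the component of
$Z\times_{Y/G}Y$ that dominates $Y$, so that $\tY/G=Z$. Choose a prime
divisor $F\subset\tY$ over $E$. It is exceptional over $Y$, because
$Y\to Y/G$ is finite. If $n(F)=1$, then $\ld_{Y/G}(E)=\ld_Y(F)>1$, since $Y$
is terminal. If $n(F)>1$, then $\ld_{Y/G}(E)\ge(g+1)/6$ by (\ref{hurwitz})
and (\ref{key}). So $Y/G$ is canonical when $g=5$ and terminal when $g\ge6$.

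It remains to see that $Y$ is terminal. This is known \cite{BC,SB}, but the
argument is short enough to give in full.

\begin{proposition}\label{toric}
$X$ is terminal, and hence so is the open subset $Y$ of $V\times X$.
\end{proposition}

\begin{proof}
By definition, a non-zero perfect cone $C$ comes from a positive definite
real symmetric $r\times r$ matrix $f$ such that $\tp xfx$ has minimum $1$ on
$\Z^r-\{0\}$. The primitive generators of its rays are the matrices
$x\,\tp x$, where $x$ attains this minimum. We use Reid's criterion
\cite[Proposition 11.4.12]{CLS}: the toric variety of $C$ is terminal if some
linear function equals $1$ on these generators and exceeds $1$ on all other
non-zero lattice points of $C$. The function $\beta\mapsto\tr(f\beta)$ has
the first property, and we check the second.

Let $\beta\in C\cap B$ have rank $k\ge1$. Using a basis of $\Z^r$ adapted to
$\ker\beta$, write $\beta=M\beta_0\,\tp M$, where $M$ is an integral
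$r\times k$ matrix of rank $k$ and $\beta_0$ is integral and positive
definite. The form $f_0=\tp MfM$ is at least $1$ on $\Z^k-\{0\}$, and
$\tr(f\beta)=\tr(f_0\beta_0)$. If $k=1$, this exceeds $1$ unless
$f_0=\beta_0=1$, in which case $\beta$ is one of the generators.

If $k\ge2$, the unit ball in $\mathbb R^k$ has volume $v>(2/\sqrt k)^k$, by
comparison with an inscribed cube. The ellipsoid $\tp xf_0x<1$ contains no
non-zero lattice point, so its volume $v/\sqrt{\det f_0}$ is at most $2^k$,
by Minkowski's theorem. Hence $\det f_0>k^{-k}$. Since $\det\beta_0\ge1$ and
the eigenvalues of $f_0\beta_0$ are positive,
\[
\tr(f_0\beta_0)\ge k(\det f_0\det\beta_0)^{1/k}>1.\qedhere
\]
\end{proof}

Theorem \ref{main} is now proved.
\end{proof}

\end{document}
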